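\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kk}{\Bbbk}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\Dp}{\mathbf{D}^{\mathrm{perf}}}
\newcommand{\Ds}{\mathbf{D}^{\mathrm{sg}}}
\newcommand{\lhf}{\mathrm{lhf}}
\newcommand{\rhf}{\mathrm{rhf}}
\newcommand{\sg}{\mathrm{sg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\cRHom}{R\mathcal{H}\mathit{om}}
\DeclareMathOperator{\thick}{\mathbf{thick}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\length}{length}

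\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{renumerate}{\begin{enumerate}[label={\textup{(\roman*)}}]}{\end{enumerate}}
\newenvironment{aenumerate}{\begin{enumerate}[label={\textup{(\alph*)}}]}{\end{enumerate}}

\title[Semiorthogonal decompositions and isolated singularities]
{Semiorthogonal decompositions\\ do not split isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in any semiorthogonal decomposition of the bounded derived category of coherent sheaves on a noetherian scheme, each isolated singular point is carried by exactly one component. Nothing is assumed about the type of the singularity or about admissibility. For a projective scheme with isolated singularities we use this to compute the homologically finite-dimensional objects and the singularity category of every component, and to give a criterion for admissibility. In particular, on a projective Gorenstein scheme with isolated singularities every semiorthogonal component is admissible, and if there is only one singular point, every semiorthogonal decomposition provides a categorical absorption. The proofs rest on a theorem about the residue field of a singular local ring.
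\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a noetherian scheme. The subject of this paper is the behavior of an arbitrary semiorthogonal decomposition
\begin{equation}
\label{eq:sod}
\Db(X)=\langle \cA_1,\dots,\cA_m\rangle
\end{equation}
at the singular points of $X$.

If $X$ is smooth and projective, the components $\cA_i$ are smooth, proper, and admissible. If $X$ is projective and singular, Kuznetsov and Shinder \cite{KS} proved that the components are reflexive, and developed a language in which they can be treated as singular proper noncommutative varieties. It is based on the subcategories of homologically finite-dimensional objects
\begin{align*}
\cT^\lhf&=\{F\in\cT \mid \dim\Ext^\bullet(F,G)<\infty \text{ for all } G\in\cT\},\\
\cT^\rhf&=\{F\in\cT \mid \dim\Ext^\bullet(G,F)<\infty \text{ for all } G\in\cT\}.
\end{align*}
A smooth category $\cT$ is {\sf Gorenstein} if $\cT^\lhf=\cT^\rhf$, and its {\sf singularity category} is $\cT^\sg=\cT/\cT^\lhf$.

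One would like to know which singularities these noncommutative varieties have. A priori, a decomposition could break one singular point of $X$ into several interacting noncommutative singularities; for finite-dimensional algebras such interaction is common (Example~\ref{ex:algebra}). We show that this never happens at an isolated singular point of a scheme.

\subsection{Distribution of singular points}

We call $x\in X$ an {\sf isolated singular point} if it is closed, the ring $\cO_{X,x}$ is not regular, and $U\setminus\{x\}$ is regular for some open neighborhood $U$ of $x$. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $x$ be an isolated singular point of a noetherian scheme $X$. For any semiorthogonal decomposition~\eqref{eq:sod} there is a unique index $i(x)$ such that
\begin{aenumerate}
\item\label{it:left} for $j<i(x)$ all objects of $\cA_j$ have finite injective dimension at $x$, and
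\item\label{it:right} for $j>i(x)$ all objects of $\cA_j$ are perfect at $x$.
\end{aenumerate}
\end{theorem}

We say that the component $\cA_{i(x)}$ {\sf carries} the point $x$, and write $Z(\cA_i)$ for the set of isolated singular points carried by $\cA_i$. The theorem is false for non-isolated singularities (Example~\ref{ex:product}); Theorem~\ref{thm:overlap} says what remains of it in general.

\subsection{Singularities of the components}

The next theorem shows that a component has precisely the singularities of the points it carries.

\begin{theorem}
\label{thm:components}
Let $X$ be a projective scheme with isolated singularities over a perfect field, and let $\cA_i$ be a component of~\eqref{eq:sod}.
\begin{renumerate}
\item\label{it:hf} An object of $\cA_i$ belongs to $\cA_i^\lhf$ if and only if it is perfect along $Z(\cA_i)$, and to $\cA_i^\rhf$ if and only if it has finite injective dimension along $Z(\cA_i)$.
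\item\label{it:sg} Taking stalks defines a fully faithful functor with dense image
\begin{equation*}
\cA_i^\sg\longrightarrow \prod_{x\in Z(\cA_i)}\Ds(\cO_{X,x}).
\end{equation*}
\item\label{it:gor} The category $\cA_i$ is smooth and proper if and only if $Z(\cA_i)=\varnothing$. It is Gorenstein if and only if $X$ is Gorenstein along $Z(\cA_i)$.
\end{renumerate}
\end{theorem}

Thus the number of components that are not smooth and proper never exceeds the number of singular points of $X$.

\subsection{Admissibility and absorption}

On a smooth projective variety every left or right admissible subcategory is admissible \cite{BK}. On a singular variety this can fail, and admissibility is a standing hypothesis in much of the literature. For isolated singularities we determine when it holds.

\begin{theorem}
\label{thm:admissible}
Let $X$ be a projective scheme with isolated singularities over a perfect field, and let $\Db(X)=\langle\cA,\cB\rangle$.
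\begin{renumerate}
\item $\cA$ is admissible if and only if $X$ is Gorenstein along $Z(\cB)\cap\Supp(\cA)$.
\item $\cB$ is admissible if and only if $X$ is Gorenstein along $Z(\cA)\cap\Supp(\cB)$.
\end{renumerate}
\end{theorem}

Recall from \cite{KSabs} that a subcategory of $\Db(X)$ {\sf absorbs the singularities} of $X$ if it is admissible and both its orthogonals are smooth and proper.

\begin{corollary}
\label{cor:gorenstein}
Let $X$ be a projective Gorenstein scheme with isolated singularities over a perfect field. Then every left or right admissible subcategory of $\Db(X)$ or of $\Dp(X)$ is admissible. If $X$ has exactly one singular point, then in every decomposition~\eqref{eq:sod} one component absorbs the singularities of $X$ and all the others are smooth and proper.
\end{corollary}

This applies, for instance, to all reduced Gorenstein curves, normal Gorenstein surfaces, and terminal Gorenstein threefolds. By a separate and simpler argument we also prove automatic admissibility for complete intersections of semiample divisors with arbitrary singularities (Theorem~\ref{thm:ci}). It follows that the bijections of \cite[Theorem~1.1]{KS}, which relate a variety to its smoothing, account for all semiorthogonal decompositions (Corollary~\ref{cor:smoothing}). We have not been able to decide whether admissibility is automatic on every projective Gorenstein scheme.

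\subsection{A local theorem}

The source of Theorem~\ref{thm:main} is the following property of the residue field.

\begin{theorem}
\label{thm:local}
Let $R$ be a commutative noetherian local ring which is not regular, with residue field $\kappa$. Let $M\to\kappa\to N$ be a distinguished triangle in $\Db(R)$ such that $\Ext^n_R(M,N)=0$ for $n\gg0$. Then $\kappa\in\thick(M)$ or $\kappa\in\thick(N)$.
\end{theorem}

If the conclusion failed, we show that both $\Ext^\bullet(M,\kappa)$ and $\Ext^\bullet(\kappa,N)$ would contain a copy of $\Ext^\bullet(\kappa,\kappa)$. Their tensor product is the space of $\Ext$'s from $\kappa$ to the bounded complex $\RHom(M,N)$, and it would grow too fast to be such a space.

\subsection{Relation to other work}

Orlov \cite{Or06} showed that a decomposition with admissible components induces a decomposition of the singularity category. If in addition $X$ is Gorenstein with isolated singularities, the induced decomposition is orthogonal, because $\Ds(X)$ is a Calabi--Yau category by a theorem of Auslander. This is the setting of the obstruction theorems in \cite{KPS,KKP}, and in this setting Theorem~\ref{thm:components} is close to what was known. The argument does not extend: in general the projection functors do not preserve perfect complexes, so they do not act on $\Ds(X)$, and Auslander's duality needs the Gorenstein hypothesis.

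On a Gorenstein scheme, admissibility of both components of $\langle\cA,\cB\rangle$ was known when one of them is assumed to be smooth and proper; see \cite[Lemma~2.15]{KPS} and \cite[Proposition~4.14]{KS}. The correspondence between one-sided admissible subcategories of $\Db(X)$ and $\Dp(X)$ is due to \cite{KKS,Bo,KS}. Decompositions in which singular points sit in separate components, including non-Gorenstein points, were constructed for surfaces in \cite{KKS}; see \cite{KSabs,KP} for absorptions of nodes and of cone singularities. Our results say that the pattern seen in these constructions is the only possible one.

The proof of Theorem~\ref{thm:local} adapts three ideas from local algebra. Lemma~\ref{lem:factor} extends to arbitrary thick subcategories the theorem of Martsinkovsky \cite{Ma} (see also \cite{AV}) that over a singular ring a nonzero element of $\Ext^\bullet(\kappa,\kappa)$ does not factor through a perfect complex. Lemma~\ref{lem:pole} is a variant of Anick's results \cite{An} on the smallest singularity of a Hilbert series. The product formula~\eqref{eq:foxby} is due to Foxby \cite{Fo}. We include proofs of all three.

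\subsubsection*{Notation and conventions}

In a decomposition~\eqref{eq:sod} we have $\Hom(\cA_j,\cA_i)=0$ for $j>i$, and no admissibility is assumed. We write $\pi_i$ for the projection to $\cA_i$, and $\cA_{\le i}$, $\cA_{\ge i}$ for the subcategories generated by the indicated components. For a decomposition $\langle\cA,\cB\rangle$ the triangle of an object $F$ is written as $F_\cB\to F\to F_\cA$.

The thick subcategory generated by a set of objects $S$ is $\thick(S)$. A subcategory is {\sf dense} if every object is a direct summand of one of its objects. For $\cA\subset\Db(X)$ we denote by $\cA_x\subset\Db(\cO_{X,x})$ the thick subcategory generated by the stalks of objects of $\cA$, and by $\Supp(\cA)$ the set of points with $\cA_x\ne0$. A complex is {\sf bounded} if its cohomology is. Tensor products are derived.

\section{Preliminaries}

In this section we collect what we need about local and global finiteness of $\Ext$'s.

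Let $R$ be a noetherian local ring with residue field $\kappa$. An object $M\in\Db(R)$ is perfect if and only if $\RHom(M,\kappa)$ is bounded, and has finite injective dimension if and only if $\RHom(\kappa,M)$ is bounded. The two conditions are equivalent when $R$ is Gorenstein, and $\kappa$ satisfies either of them only when $R$ is regular. If $M$ is perfect or $N$ has finite injective dimension, then $\RHom(M,N)$ is bounded.

\begin{lemma}
\label{lem:local-global}
Let $x$ be a closed point of a noetherian scheme $X$, and let $F,G\in\Db(X)$. Assume $\cRHom(F,G)$ is bounded on $U\setminus\{x\}$ for an open neighborhood $U$ of $x$. If $\RHom_X(F,G)$ is bounded, then so is $\RHom_{\cO_{X,x}}(F_x,G_x)$.
\end{lemma}

\begin{proof}
Set $\cH=\cRHom(F,G)$. For $n\gg0$ the complex $\tau^{\ge n}\cH$ is supported on the disjoint union of the closed sets $\{x\}$ and $X\setminus U$, so it has a direct summand $\cH'$ supported at $x$ with the same stalk there. The complexes $\mathrm{R}\Gamma(X,\cH)$ and $\mathrm{R}\Gamma(X,\tau^{<n}\cH)$ are bounded. Hence so is $\mathrm{R}\Gamma(X,\cH')\cong\tau^{\ge n}\cH_x$.
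\end{proof}

For the rest of this section $X$ is projective over a perfect field. Grothendieck duality $\DD=\cRHom(-,\omega_X^\bullet)$ exchanges perfectness at a point with finiteness of injective dimension there, so both conditions are open. We will use the following consequence:
\begin{equation}
\label{eq:both}
\parbox{0.82\textwidth}{if $F_x\neq0$ is perfect and has finite injective dimension, then $X$ is Gorenstein at $x$.}
\end{equation}
Indeed, $F_x^\vee\otimes\omega^\bullet_{X,x}$ is then perfect, and tensoring with the residue field shows that $\omega^\bullet_{X,x}$ is perfect.

By \cite[Proposition~6.1]{KS} the category $\Db(X)$ is smooth, $\Db(X)^\lhf=\Dp(X)$, every covariant dg-functor $\Db(X)\to\Db(\kk)$ is corepresented by a perfect complex, and $\Db(X)$ is the category of homologically finite-dimensional dg-modules over $\Dp(X)$. Semiorthogonal components of a smooth category are smooth \cite[Theorem~3.24]{LS}, so all the categories $\cA_i$ are smooth. The next two lemmas are formal consequences of these facts.

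\begin{lemma}
\label{lem:approximation}
For any decomposition~\eqref{eq:sod} the following hold.
\begin{renumerate}
\item\label{it:approx} Every morphism from a perfect complex to an object of $\cA_{\ge i}$ factors through an object of $\cA_{\ge i}\cap\Dp(X)$.
\item\label{it:image} The essential image of $\cA_{\ge i}\cap\Dp(X)$ under $\pi_i$ is $\cA_i^\lhf$.
\item\label{it:support} $\Supp(\cA_i^\lhf)=\Supp(\cA_i)$.
\end{renumerate}
\end{lemma}

\begin{proof}
\ref{it:approx} Let $P$ be perfect and let $\pi_{\ge i}$ be the projection to $\cA_{\ge i}$. The functor $\RHom(P,\pi_{\ge i}(-))$ is corepresented by a perfect complex $P'$. It vanishes on $\cA_{\le i-1}$, so $P'\in\cA_{\ge i}$. The identity of $P'$ corresponds to a morphism $P\to P'$, through which all morphisms from $P$ to $\cA_{\ge i}$ factor.

\ref{it:image} On $\cA_{\ge i}$ the functor $\pi_i$ is left adjoint to the embedding of $\cA_i$, so it takes perfect complexes to $\cA_i^\lhf$. Conversely, for $A\in\cA_i^\lhf$ the functor $\RHom(A,\pi_i(-))$ is corepresented by a perfect complex $P$. As before $P\in\cA_{\ge i}$, and $\pi_i(P)\cong A$ by the Yoneda lemma in $\cA_i$.

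\ref{it:support} If $A\in\cA_i$ and $A_x\ne0$, Serre vanishing gives a morphism $\cO_X(-n)[j]\to A$ which is nonzero at $x$. By~\ref{it:approx} it factors through some $P'\in\cA_{\ge i}\cap\Dp(X)$, hence through $\pi_i(P')\in\cA_i^\lhf$. So this object is nonzero at $x$.
\end{proof}

\begin{lemma}
\label{lem:admissible}
Let $\Db(X)=\langle\cA,\cB\rangle$. Then $\cA$ is admissible if and only if $P_\cA$ is perfect for every perfect complex $P$.
\end{lemma}

\begin{proof}
If the embedding of $\cA$ has a right adjoint $\rho$, then $\RHom(P_\cA,F)\cong\RHom(P,\rho F)$ is finite-dimensional for all $F$, so $P_\cA$ is perfect.

Conversely, the condition gives $\Dp(X)=\langle\cA_0,\cB_0\rangle$, where $\cA_0=\cA\cap\Dp(X)$ and $\cB_0=\cB\cap\Dp(X)$. Passing to homologically finite-dimensional dg-modules by \cite[Lemma~3.7]{KS}, we obtain $\Db(X)=\langle\cA_0^\perp,\cB_0^\perp\rangle$. Thus $\cB_0^\perp$ is right admissible. It contains $\cA$, and $\cB_0^\perp\cap\cB=0$ by Lemma~\ref{lem:approximation}\ref{it:approx}. Therefore $\cB_0^\perp=\cA$.
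\end{proof}

\section{The residue field of a singular local ring}

In this section we prove Theorem~\ref{thm:local}. We fix a noetherian local ring $(R,\fm,\kappa)$ and a minimal free resolution $F_\bullet$ of $\kappa$, and denote by $\beta_n$ the rank of $F_n$. The subcomplex formed by $F_0,\dots,F_n$ is denoted by $F_{\le n}$.

\subsection{Factorizations}

The first lemma is where the tensor product, and so the commutativity of $R$, enters.

\begin{lemma}
\label{lem:factor}
If a nonzero morphism $u\colon\kappa\to\kappa[n]$ factors through $L\in\Db(R)$, then $\kappa\in\thick(L)$.
\end{lemma}

\begin{proof}
Lift $u$ to a chain map $F_\bullet\to F_\bullet[n]$. Since $u\ne0$, its component $F_n\to F_0$ is nonzero modulo $\fm$. By minimality this means that $u\otimes\kappa$ is nonzero on $H^{-n}$.

The augmentation $F_{\le n}\to\kappa$ induces morphisms $\kappa\otimes F_{\le n}\to\kappa\otimes\kappa$ and $\kappa[n]\otimes F_{\le n}\to\kappa[n]\otimes\kappa$, both of which are bijective on $H^{-n}$. Hence the morphism
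\begin{equation*}
u\otimes F_{\le n}\colon\ \bigoplus_{j=0}^n\kappa[j]^{\oplus\beta_j}\longrightarrow L\otimes F_{\le n}\longrightarrow\bigoplus_{j=0}^n\kappa[n+j]^{\oplus\beta_j}
\end{equation*}
is also nonzero on $H^{-n}$. So one of its components $\kappa[n]\to\kappa[n]$ is nonzero, and therefore invertible. Thus $\kappa[n]$ is a direct summand of $L\otimes F_{\le n}$, which belongs to $\thick(L)$ because $F_{\le n}$ is perfect.
\end{proof}

\subsection{Growth of Betti numbers}

The Poincar\'e and Bass series of $M\in\Db(R)$ are the Laurent series
\begin{equation*}
\rP_M=\sum_n\dim_\kappa\Ext^n(M,\kappa)\,t^n,
\qquad
\rI_M=\sum_n\dim_\kappa\Ext^n(\kappa,M)\,t^n.
\end{equation*}
We set $\rP=\rP_\kappa=\rI_\kappa=\sum\beta_nt^n$ and write $\preceq$ for coefficientwise inequality. If $\RHom(M,N)$ is bounded, the adjunction isomorphism
\begin{equation*}
\RHom_R(\kappa,\RHom_R(M,N))\cong\RHom_\kappa(M\otimes\kappa,\RHom_R(\kappa,N))
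\end{equation*}
gives
\begin{equation}
\label{eq:foxby}
\rI_{\RHom(M,N)}=\rP_M\cdot\rI_N.
\end{equation}
If $L\in\Db(R)$ has cohomology of finite length, it is an iterated extension of shifts of $\kappa$, so
\begin{equation}
\label{eq:length}
\rP_L\preceq\Big(\sum_j\length H^{-j}(L)\,t^j\Big)\rP,
\qquad
\rI_L\preceq\Big(\sum_j\length H^{j}(L)\,t^j\Big)\rP.
\end{equation}
Let $K$ be the Koszul complex on generators $x_1,\dots,x_e$ of $\fm$. Then $\rP_K=(1+t)^e$, and for every $L\in\Db(R)$ the complexes $L\otimes K$ and $\RHom(K,L)$ have cohomology of finite length.

\begin{lemma}
\label{lem:pole}
If $R$ is not regular, the radius of convergence $r$ of $\rP$ satisfies $0<r\le1$, and $\rP(t)\to\infty$ as $t\to r$ from below.
\end{lemma}

\begin{proof}
We have $r\le1$ because $\beta_n\ge1$ for all $n$. For $n\ge1$ set $L_n=(F_\bullet/F_{\le n-1})\otimes K$. The first factor has cohomology only in degree $-n$, so $H^{-j}(L_n)=0$ unless $n\le j\le n+e$. Filtering by the degree in $F_\bullet$, we see that each of these modules has length at most $c(\beta_n+\dots+\beta_{n+e})$, where $c$ is the total length of $H^\bullet(K)$. On the other hand, $\rP_{L_n}=(1+t)^e(\rP-\rP_{<n})$, where $\rP_{<n}=\sum_{j<n}\beta_jt^j$. Now~\eqref{eq:length} gives
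\begin{equation*}
\rP\preceq\rP_{<n}+\epsilon_n\rP,
\qquad\text{where}\quad
\epsilon_n=c(\beta_n+\dots+\beta_{n+e})(t^n+\dots+t^{n+e}).
\end{equation*}
Since $\epsilon_n$ has no constant term, iteration yields $\rP\preceq\rP_{<n}\cdot(1+\epsilon_n+\epsilon_n^2+\cdots)$. Thus $\rP$ converges at every $t>0$ such that $\epsilon_n(t)<1$ for some $n$. In particular $r>0$.

Suppose $\rP(r)<\infty$. Then $\beta_nr^n\to0$, so $\epsilon_n(r)<1$ for some $n$. The same inequality holds at some $t>r$, so $\rP$ converges there, which is impossible. Hence $\rP(r)=\infty$, and the lemma follows by monotone convergence.
\end{proof}

\subsection{The local dichotomy}

We now combine the two lemmas.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:local}}]
Suppose $\kappa$ belongs neither to $\thick(M)$ nor to $\thick(N)$. By Lemma~\ref{lem:factor} the first arrows in the exact sequences
\begin{align*}
\Ext^\bullet(N,\kappa)\to\Ext^\bullet(\kappa,\kappa)\to\Ext^\bullet(M,\kappa),\\
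\Ext^\bullet(\kappa,M)\to\Ext^\bullet(\kappa,\kappa)\to\Ext^\bullet(\kappa,N)
\end{align*}
are zero. Therefore $\rP\preceq\rP_M$ and $\rP\preceq\rI_N$. By assumption $L=\RHom(M,N)$ belongs to $\Db(R)$. Using~\eqref{eq:foxby} twice and then~\eqref{eq:length}, we obtain
\begin{equation*}
\rP^2\preceq\rP_M\,\rI_N=\rI_L\preceq(1+t)^e\,\rI_L=\rI_{\RHom(K,L)}\preceq q\,\rP
\end{equation*}
for a Laurent polynomial $q$. Hence $\rP(t)\le q(t)$ for $0<t<r$, contradicting Lemma~\ref{lem:pole}.
\end{proof}

\section{Distribution of singular points}

In this section we globalize Theorem~\ref{thm:local}. We begin with two components.

\begin{proposition}
\label{prop:dichotomy}
Let $X$ be a noetherian scheme, let $\Db(X)=\langle\cA,\cB\rangle$, and let $x$ be a closed singular point with residue field $\kappa$. Assume that for all $A\in\cA$ and $B\in\cB$ the complex $\cRHom(B,A)$ is bounded on a punctured neighborhood of $x$. Then exactly one of the following holds:
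\begin{itemize}
\item[\textup{(L)}] $\kappa\in\cA_x$, and all objects of $\cB$ are perfect at $x$;
\item[\textup{(R)}] $\kappa\in\cB_x$, and all objects of $\cA$ have finite injective dimension at $x$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\RHom_X(B,A)=0$, Lemma~\ref{lem:local-global} shows that $\RHom(B_x,A_x)$ is bounded. Hence $\RHom(M,N)$ is bounded for all $M\in\cB_x$ and $N\in\cA_x$.

The stalk at $x$ of the decomposition triangle of the skyscraper sheaf $\kappa$ is a triangle $M\to\kappa\to N$ with $M\in\cB_x$ and $N\in\cA_x$. By Theorem~\ref{thm:local} we have $\kappa\in\cA_x$ or $\kappa\in\cB_x$. In the first case $\RHom(B_x,\kappa)$ is bounded for all $B\in\cB$, which gives~(L). In the second case $\RHom(\kappa,A_x)$ is bounded for all $A\in\cA$, which gives~(R). If both held, $\kappa$ would be perfect and $x$ would be a regular point.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
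Every object of $\Db(X)$ is perfect on a punctured neighborhood of $x$. So Proposition~\ref{prop:dichotomy} applies to $\langle\cA_{\le l},\cA_{\ge l+1}\rangle$ for each $0\le l\le m$. Case~(R) holds for $l=0$ and case~(L) for $l=m$, and if~(L) holds for $l$ then it holds for $l+1$. Let $i(x)$ be the smallest $l$ for which~(L) holds. Then~\ref{it:right} follows from~(L) for $l=i(x)$, and~\ref{it:left} from~(R) for $l=i(x)-1$.

Conversely, suppose an index $i$ has properties~\ref{it:left} and~\ref{it:right}. The field $\kappa$ has infinite projective and injective dimension, so~(R) fails for $l=i$ and~(L) fails for $l=i-1$. Hence $i=i(x)$.
\end{proof}

The proof also shows that
\begin{equation}
\label{eq:generation}
\kappa\in(\cA_{\le i(x)})_x
\qquad\text{and}\qquad
\kappa\in(\cA_{\ge i(x)})_x.
\end{equation}

\section{Projective schemes with isolated singularities}

In this section $X$ is a projective scheme with isolated singularities over a perfect field. By Lemma~\ref{lem:local-global}, a complex $\RHom_X(F,G)$ is finite-dimensional if and only if $\RHom(F_x,G_x)$ is bounded for each singular point $x$. We also recall from \cite{Or11} that the functor
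\begin{equation}
\label{eq:orlov}
\Ds(X)\longrightarrow\prod_{x\in\Sing(X)}\Ds(\cO_{X,x})
\end{equation}
is fully faithful with dense image, and that each factor is the thick envelope of the residue field.

\subsection{The components}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:components}}]
\ref{it:hf} Let $A,A'\in\cA_i$ and let $x$ be a singular point outside $Z(\cA_i)$. By Theorem~\ref{thm:main} either $A_x$ is perfect or $A'_x$ has finite injective dimension, so $\RHom(A_x,A'_x)$ is bounded. Hence an object that is perfect along $Z(\cA_i)$ belongs to $\cA_i^\lhf$.

Conversely, let $A\in\cA_i^\lhf$ and $x\in Z(\cA_i)$. Then $\RHom(A_x,N)$ is bounded for $N\in(\cA_i)_x$. It is also bounded for $N\in(\cA_{\le i-1})_x$, as such $N$ has finite injective dimension. By~\eqref{eq:generation} it is bounded for $N=\kappa$, so $A_x$ is perfect. The description of $\cA_i^\rhf$ is proved in the same way, using the second inclusion in~\eqref{eq:generation}.

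\ref{it:sg} Set $\overline{\cA}_{\ge i}=\cA_{\ge i}/(\cA_{\ge i}\cap\Dp(X))$. By Lemma~\ref{lem:approximation}\ref{it:approx} and Verdier's criterion (see \cite[Lemma~1.1]{Or06}), the functor $\overline{\cA}_{\ge i}\to\Ds(X)$ is fully faithful. Its composition with~\eqref{eq:orlov} vanishes at the points with $i(x)<i$ by Theorem~\ref{thm:main}, and generates each of the other factors by~\eqref{eq:generation}. Thus $\overline{\cA}_{\ge i}$ is a dense subcategory of $\prod_{i(x)\ge i}\Ds(\cO_{X,x})$. It follows that
\begin{equation*}
\overline{\cA}_{\ge i}/\overline{\cA}_{\ge i+1}\longrightarrow\prod_{i(x)=i}\Ds(\cO_{X,x})
\end{equation*}
is fully faithful with dense image. The left side is the quotient of $\cA_{\ge i}/\cA_{\ge i+1}\simeq\cA_i$ by the image of $\cA_{\ge i}\cap\Dp(X)$. By Lemma~\ref{lem:approximation}\ref{it:image} this quotient is $\cA_i^\sg$.

\ref{it:gor} The category $\cA_i$ is smooth, and it is proper if and only if $\cA_i^\sg=0$. So the first claim follows from~\ref{it:sg}. If $X$ is Gorenstein along $Z(\cA_i)$, then $\cA_i^\lhf=\cA_i^\rhf$ by~\ref{it:hf}. Conversely, assume this equality and let $x\in Z(\cA_i)$. By~\ref{it:sg} we have $x\in\Supp(\cA_i)$, so Lemma~\ref{lem:approximation}\ref{it:support} gives $A\in\cA_i^\lhf$ with $A_x\neq0$. By~\ref{it:hf} and~\eqref{eq:both}, $X$ is Gorenstein at $x$.
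\end{proof}

\subsection{Admissibility}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:admissible}}]
By Lemma~\ref{lem:admissible} we have to decide when $P_\cA$ is perfect for all perfect $P$. At a regular point and at a point outside $\Supp(\cA)$ there is nothing to check. At a point of $Z(\cA)$ both $P$ and $P_\cB$ are perfect, hence so is $P_\cA$.

Let $x\in Z(\cB)\cap\Supp(\cA)$. Then $(P_\cA)_x$ has finite injective dimension, so it is perfect if $X$ is Gorenstein at $x$. Conversely, by parts~\ref{it:image} and~\ref{it:support} of Lemma~\ref{lem:approximation} there is a perfect $P$ with $(P_\cA)_x\ne0$. If this stalk is perfect, then $X$ is Gorenstein at $x$ by~\eqref{eq:both}. This proves~(i).

Part~(ii) is part~(i) for the decomposition $\Db(X)=\langle\DD\cB,\DD\cA\rangle$. Indeed, duality preserves supports, and $Z(\DD\cA)=Z(\cA)$ by the uniqueness in Theorem~\ref{thm:main}.
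\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:gorenstein}}]
For $\Db(X)$ admissibility follows from Theorem~\ref{thm:admissible}. By \cite[Corollary~6.5]{KS}, every left or right admissible subcategory of $\Dp(X)$ is the intersection of $\Dp(X)$ with a right or left admissible subcategory of $\Db(X)$, and is admissible if the latter is. This proves the claim for $\Dp(X)$.

In a decomposition~\eqref{eq:sod} the category $\cA_i$ is right admissible in $\cA_{\le i}$ and left admissible in $\cA_{\ge i}$. Both of these are admissible, hence so is $\cA_i$. If $x$ is the only singular point, then by Theorem~\ref{thm:components}\ref{it:gor} every decomposition has exactly one component that is not smooth and proper. It remains to apply this to~\eqref{eq:sod} and to the two decompositions formed by $\cA_{i(x)}$ and its orthogonals.
\end{proof}

\subsection{Examples}

\begin{example}
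Assume that all components of~\eqref{eq:sod} have full support, as in the decompositions of toric surfaces constructed in \cite{KKS}. Apply Theorem~\ref{thm:admissible} and Lemma~\ref{lem:admissible} to the subcategories $\cA_{\le i}$. We find that~\eqref{eq:sod} restricts to a decomposition of $\Dp(X)$ if and only if all non-Gorenstein points are carried by $\cA_1$.
\end{example}

\begin{example}
\label{ex:algebra}
Let $\Lambda$ be the algebra with radical square zero whose quiver has two vertices, a loop at each, and one arrow between them. With a suitable numbering its simple modules satisfy
\begin{equation*}
\Ext^\bullet(S_2,S_1)=0,\qquad \dim\Ext^n(S_1,S_2)=n\quad\text{for $n\ge0$}.
\end{equation*}
So $\Db(\Lambda)=\langle\thick(S_1),\thick(S_2)\rangle$. Both components are equivalent to the Gorenstein category $\Db(\kk[\epsilon]/\epsilon^2)$, and they are linked by $\Ext$'s in all positive degrees.

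This cannot occur on a projective scheme with isolated singularities. Indeed, suppose $\cA_i$ and $\cA_{i+1}$ are Gorenstein, and let $A\in\cA_i$, $A'\in\cA_{i+1}$. By Theorem~\ref{thm:components}\ref{it:gor}, $X$ is Gorenstein along $Z(\cA_i)\cup Z(\cA_{i+1})$. Then Theorem~\ref{thm:main} shows that at every singular point either $A$ is perfect or $A'$ has finite injective dimension, so $\RHom(A,A')$ is bounded. Thus $\Db(\Lambda)$ is not a semiorthogonal component of any such scheme.
\end{example}

\section{Non-isolated singularities}

In this section $X$ is a projective scheme over a perfect field with arbitrary singularities.

\begin{example}
\label{ex:product}
If $X=X_0\times\mathbb{P}^1$, then $\Db(X)=\langle\Db(X_0),\Db(X_0)\otimes\cO(1)\rangle$, and the two components have the same stalks. So all singular points of $X$ are shared between them.
\end{example}

The next result says that sharing is possible only along subvarieties of positive dimension.

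\begin{theorem}
\label{thm:overlap}
Let $\Db(X)=\langle\cA,\cB\rangle$. Let $W_\cA$ be the set of points where some object of $\cA$ has infinite injective dimension, and $W_\cB$ the set of points where some object of $\cB$ is not perfect. These sets are closed, $W_\cA\cup W_\cB=\Sing(X)$, and $W_\cA\cap W_\cB$ has no isolated points.

In particular, if $\Sing(X)$ is connected, then either one of the components is smooth and proper, or $W_\cA\cap W_\cB$ contains a curve.
\end{theorem}

\begin{proof}
The category $\Db(X)$ has a classical generator $G$, so $\cA=\thick(G_\cA)$ and $\cB=\thick(G_\cB)$. Hence both sets are closed, and clearly they lie in $\Sing(X)$. For $A\in\cA$ and $B\in\cB$ the complex $\cRHom(B,A)\cong\cRHom(\DD A,\DD B)$ is bounded outside $W_\cA\cap W_\cB$.

Let $x$ be a closed singular point that either lies outside this intersection or is isolated in it. Then Proposition~\ref{prop:dichotomy} applies. In case~(L) we get $x\in W_\cA\setminus W_\cB$, and in case~(R) we get $x\in W_\cB\setminus W_\cA$. This proves the first assertion. For the second, note that $\cA$ is proper if $W_\cA$ is empty, and likewise for $\cB$.
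\end{proof}

For complete intersections one can use cohomology operators in place of Theorem~\ref{thm:local}.

\begin{theorem}
\label{thm:ci}
Let $X$ be the zero locus of a regular section of a sum of line bundles $L_1\oplus\dots\oplus L_c$ on a smooth quasiprojective variety. Assume $X$ is projective and each $L_j\vert_X$ is semiample. Then every left or right admissible subcategory of $\Db(X)$ or of $\Dp(X)$ is admissible.
\end{theorem}

\begin{proof}
Let $\Db(X)=\langle\cA,\cB\rangle$, let $P$ be perfect, and set $F=P_\cB$. Since $X$ is Gorenstein, the complex $\RHom(F,F)\cong\RHom(F,P)$ is bounded.

Let $\iota_j$ be the embedding of $X$ into the zero locus of all the equations except the $j$-th. The triangle
\begin{equation*}
\iota_j^*\iota_{j*}F\longrightarrow F\xrightarrow{\ \chi_j\ }F\otimes L_j^{-1}[2]
\end{equation*}
defines a morphism whose stalks are, up to sign, the usual cohomology operators \cite{AS}. Choose $n>0$ such that $\Ext^{2n}(F,F)=0$ and all $L_j^n\vert_X$ are globally generated. Then $\sigma\circ\chi_j^n=0$ for every section $\sigma$ of $L_j^n\vert_X$, so $\chi_j^n$ vanishes on each stalk $F_x$.

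By Gulliksen's theorem \cite{Gu}, the module $\Ext^\bullet(F_x,\kappa(x))$ is finitely generated over $\cO_{X,x}[\chi_1,\dots,\chi_c]$. Hence it is bounded and $F$ is perfect. So $\cA$ is admissible by Lemma~\ref{lem:admissible}, and $\cB$ is admissible by duality. The case of $\Dp(X)$ follows as in the proof of Corollary~\ref{cor:gorenstein}.
\end{proof}

\begin{corollary}
\label{cor:smoothing}
Let $\iota\colon X\hookrightarrow\cX$ be a projective principal divisor in a smooth quasiprojective variety, and let $\Db_X(\cX)\subset\Db(\cX)$ be the subcategory of objects supported on $X$. All semiorthogonal components of $\Db(X)$, $\Dp(X)$, and $\Db_X(\cX)$ are admissible. Hence \cite[Theorem~1.1]{KS} gives bijections between the sets of all two-component semiorthogonal decompositions of these three categories.
\end{corollary}

\begin{proof}
The first two categories are covered by Theorem~\ref{thm:ci}. By \cite[Theorem~1.1 and its proof]{KS}, the operation $\Upsilon=\thick(\iota^*(-))$ takes any decomposition of $\Db_X(\cX)$ to a decomposition of $\Dp(X)$, and is bijective on admissible subcategories.

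Let $\Db_X(\cX)=\langle\cA,\cB\rangle$. Since $\Upsilon(\cA)$ is admissible, there is a decomposition $\langle\cA',\cB'\rangle$ with $\cA'$ admissible that has the same image under $\Upsilon$. For $F,G\in\Db_X(\cX)$ the complex $\RHom(\iota^*F,\iota^*G)$ is the cone of the equation of $X$ acting on $\RHom(F,G)$, and this action is nilpotent on cohomology. So if the former complex vanishes, the latter does too. Therefore $\Hom(\cB,\cA')=\Hom(\cB',\cA)=0$, that is, $\cA=\cA'$. The argument for $\cB$ is symmetric.
\end{proof}

\begin{thebibliography}{KSabs}

\bibitem[An]{An} D.~Anick, \emph{The smallest singularity of a Hilbert series}, Math. Scand. \textbf{51} (1982).

\bibitem[AS]{AS} L.~Avramov, L.-C.~Sun, \emph{Cohomology operators defined by a deformation}, J. Algebra \textbf{204} (1998).

\bibitem[AV]{AV} L.~Avramov, O.~Veliche, \emph{Stable cohomology over local rings}, Adv. Math. \textbf{213} (2007).

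\bibitem[BK]{BK} A.~Bondal, M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990).

\bibitem[Bo]{Bo} M.~Bondarko, \emph{Producing ``new'' semi-orthogonal decompositions in arithmetic geometry}, preprint (2022).

\bibitem[Fo]{Fo} H.-B.~Foxby, \emph{Isomorphisms between complexes with applications to the homological theory of modules}, Math. Scand. \textbf{40} (1977).

\bibitem[Gu]{Gu} T.~Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974).

\bibitem[KKP]{KKP} M.~Kalck, C.~Klapproth, N.~Pavic, \emph{Obstructions to semiorthogonal decompositions for singular projective varieties II: representation theory}, preprint (2024).

\bibitem[KP]{KP} M.~Kalck, N.~Pavic, \emph{Categorical absorptions of cone singularities}, with an appendix by Y.~Kawamata and the authors, arXiv:2607.25406.

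\bibitem[KPS]{KPS} M.~Kalck, N.~Pavic, E.~Shinder, \emph{Obstructions to semiorthogonal decompositions for singular threefolds I: K-theory}, Mosc. Math. J. \textbf{21} (2021).

\bibitem[KKS]{KKS} J.~Karmazyn, A.~Kuznetsov, E.~Shinder, \emph{Derived categories of singular surfaces}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[KS1]{KSabs} A.~Kuznetsov, E.~Shinder, \emph{Categorical absorptions of singularities and degenerations}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C.~Voisin (2023).

\bibitem[KS2]{KS} A.~Kuznetsov, E.~Shinder, \emph{Homologically finite-dimensional objects in triangulated categories}, Selecta Math. (N.S.) \textbf{31} (2025).

\bibitem[LS]{LS} V.~Lunts, O.~Schn\"urer, \emph{Smoothness of equivariant derived categories}, Proc. Lond. Math. Soc. \textbf{108} (2014).

\bibitem[Ma]{Ma} A.~Martsinkovsky, \emph{A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring}, J. Pure Appl. Algebra \textbf{110} (1996).

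\bibitem[O1]{Or06} D.~Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. \textbf{197} (2006).

\bibitem[O2]{Or11} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. \textbf{226} (2011).

\end{thebibliography}

\end{document}
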